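\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\R}{\mathscr{R}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fact}{\mathrm{Fact}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cto}{\rightarrowtail}
\newcommand{\weto}{\xrightarrow{\sim}}
\newcommand{\wh}{\widehat}

\begin{document}

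\title{Localization of Cofibration Categories by Kan Extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Land, Nikolaus and Szumi{\l}o that a cofibration category and its subcategory of cofibrations have the same $\infty$-categorical localization. The inverse of restriction turns out to be left Kan extension. The proof makes no use of their hypothesis of good cylinders, so the theorem holds for all cofibration categories.
\end{abstract}

\maketitle

Let $\C$ be a \emph{cofibration category}, by which we mean the opposite of one of Brown's categories of fibrant objects \cite{Brown}. We write $w\C$, $c\C$ and $wc\C$ for the wide subcategories of weak equivalences, cofibrations and acyclic cofibrations, and $i\colon c\C\to\C$ for the inclusion. The purpose of this note is to give a short proof of the following result.

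\begin{Thm}\label{main}
For every cofibration category $\C$, the functor
\[ \N c\C[wc^{-1}] \longrightarrow \N\C[w^{-1}] \]
induced by $i$ is an equivalence of $\infty$-categories. Consequently, $c\C[wc^{-1}]\to\C[w^{-1}]$ is an equivalence of ordinary categories.
\end{Thm}

Land, Nikolaus and Szumi{\l}o \cite[Theorem 1]{LNS} proved this when $\C$ has \emph{good cylinders}, i.e.\ a cylinder functor $I$ such that $IX\sqcup_{X\sqcup X}(Y\sqcup Y)\to IY$ is a cofibration whenever $X\to Y$ is. Here nothing is assumed beyond Brown's axioms. In particular, factorizations need not be functorial.

For an $\infty$-category $\D$, let $\Fun^w(\N\C,\D)$ and $\Fun^w(\N c\C,\D)$ be the $\infty$-categories of functors that invert the weak equivalences and the acyclic cofibrations, respectively. By the definition of localization, these are the $\infty$-categories of functors from $\N\C[w^{-1}]$ and from $\N c\C[wc^{-1}]$ to $\D$. So we have to show that restriction along $i$ is an equivalence between them, and we do so by exhibiting its inverse.

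\begin{Prop}\label{kan}
Let $\D$ be any $\infty$-category. Every $F\in\Fun^w(\N c\C,\D)$ has a pointwise left Kan extension $\wh F\colon\N\C\to\D$ along $i$. The functor $\wh F$ inverts weak equivalences, and the unit $\eta\colon F\to i^*\wh F$ is an equivalence.
\end{Prop}

The proof in \cite{LNS}, which is the only earlier one known to us, works with complete Segal spaces and relies on the theorem that Rezk's classification diagram computes the localization \cite{Rezk,MG}. It compares the classification diagrams by means of an auxiliary bisimplicial set, Reedy cofibration structures on diagram categories, and a notion of good subcategory which controls how functorial factorizations interact with cofibrations. None of these is needed here. The only construction we perform in $\C$ is to factor a morphism and push out along the resulting cofibration (Lemma~\ref{diagram}). The rest consists of textbook facts on nerves, colimits and Kan extensions. The same lemma also gives the levelwise comparison of classification diagrams of \cite{LNS} in a few lines (Theorem~\ref{levelwise}).

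Several of the ideas have precedents. Waldhausen \cite[Lemma 1.6.3]{Wald} compared the nerves of $wc\C$ and $w\C$ using a cylinder functor and Quillen's Theorem~A. Schlichting \cite[Appendix]{Schl} showed that diagrams over finite posets can replace the cylinder functor in such arguments, and we use his method. Arakawa and Cnossen \cite{AC} use finite posets and Reedy replacements to prove, in the dual setting, that categories of factorizations are contractible. Lemma~\ref{fact} is a version of this in which the morphisms between factorizations must themselves be cofibrations, and Lemma~\ref{diagram} is a crude form of the Reedy factorization \cite{RB} that avoids latching objects. The general strategy of studying localizations through categories of resolutions is that of Kahn and Maltsiniotis \cite{KM} and of Hinich \cite{Hinich}.

We record two applications before turning to the proofs, which do not depend on them.

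\section*{Applications}

\subsection*{Model categories}
The cofibrant objects of a model category $\M$ form a cofibration category $\M^c$. As no cylinder functor is required, Theorem~\ref{main} always applies to it.

\begin{Cor}
For every model category $\M$, the functor $\N c(\M^c)[wc^{-1}]\to\N\M[w^{-1}]$ is an equivalence.
\end{Cor}

\begin{proof}
Compose the equivalence of Theorem~\ref{main} with the equivalence $\N\M^c[w^{-1}]\to\N\M[w^{-1}]$ of Dwyer and Kan, see \cite[Proposition 1.3.4]{Hinich}.
\end{proof}

\subsection*{Groupoids}
The full $C^*$-algebra of a countable groupoid is functorial for functors that are injective on objects, and these are the cofibrations of groupoids. In \cite{LNS} this functor, viewed as taking values in the $\infty$-category $\mathrm{KK}_\infty$, is shown to invert acyclic cofibrations, and it is then extended to all functors between countable groupoids. Proposition~\ref{kan} identifies that extension as the left Kan extension. No information about colimits in $\mathrm{KK}_\infty$ is needed for this.

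\section*{The proof of Theorem~\ref{main}}

After enlarging the universe we may assume that $\C$ is small. We use only the following properties of $\C$. The first three are among Brown's axioms, and the last is his Factorization Lemma \cite{Brown}, i.e.\ the mapping cylinder construction.
\begin{enumerate}
\item[(C1)] The subcategories $w\C$ and $c\C$ contain all isomorphisms, and $w\C$ satisfies 2-out-of-3.
\item[(C2)] There is an initial object $\varnothing$, and every morphism $\varnothing\to X$ is a cofibration.
\item[(C3)] Pushouts of cofibrations exist and are cofibrations.
\item[(C4)] Every morphism is a cofibration followed by a weak equivalence.
\end{enumerate}

We call a category \emph{contractible} if its nerve is weakly contractible. We will need four standard facts, in which $\A$ and $\B$ are categories and $\D$ is an $\infty$-category.
\begin{enumerate}
\item[(F1)] A nonempty category $\A$ is contractible if every functor from a finite poset to $\A$ is connected to a constant functor by a zig-zag of natural transformations. Indeed, by simplicial approximation \cite[Section III.4]{GJ}, every map $S^n\to|\N\A|$ is represented up to homotopy by a simplicial map $\mathrm{sd}^k\partial\Delta^{n+1}\to\N\A$ with $k\geq1$. Its source is the nerve of a finite poset, so it is null-homotopic.
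\item[(F2)] Let $\A\subseteq\B$ be a subcategory such that $B\downarrow\A$ is contractible for all $B\in\B$. Then a diagram $\N\B\to\D$ has a colimit if its restriction to $\N\A$ has one, and colimit cocones restrict to colimit cocones \cite[Theorem 4.1.3.1 and Proposition 4.1.1.8]{HTT}.
\item[(F3)] If $\A$ is contractible and a diagram $\N\A\to\D$ inverts all morphisms, then it has a colimit, and all legs of a colimit cocone are equivalences \cite[Corollary 4.4.4.10]{HTT}.
\item[(F4)] Let $u\colon\A\to\B$ and $F\colon\N\A\to\D$ be functors such that $\N(u\downarrow X)\to\N\A\to\D$ has a colimit for every $X\in\B$. Then $F$ has a pointwise left Kan extension. This is a functor $\wh F\colon\N\B\to\D$ with a transformation $\eta\colon F\to u^*\wh F$ such that, for each $X$, the morphisms $\wh F(f)\circ\eta_A$ for $f\colon uA\to X$ are the legs of a colimit cocone. For every $G\colon\N\B\to\D$, the map $\Map(\wh F,G)\to\Map(F,u^*G)$ induced by $\eta$ is an equivalence \cite[Propositions 7.3.5.1 and 7.3.6.1]{Kerodon}.
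\end{enumerate}

The first lemma says that a diagram of cofibrations can be resolved without leaving $c\C$.

\begin{Lemma}\label{diagram}
Let $P$ be a finite poset and $Y\to X$ a morphism of diagrams $P\to\C$, where $Y$ takes values in $c\C$. Then there is a factorization $Y\to Z\to X$ such that $Z$ takes values in $c\C$, the morphism $Y\to Z$ is a levelwise cofibration, and $Z\to X$ is a levelwise weak equivalence.
\end{Lemma}

\begin{proof}
We first treat a single element $p\in P$. Choose a factorization $Y_p\cto V\weto X_p$ and put
\[ Y'_q=\begin{cases} Y_q\sqcup_{Y_p}V & \text{if } q\geq p,\\ Y_q & \text{otherwise.}\end{cases} \]
The universal property of pushouts makes $Y'$ a diagram and gives a factorization $Y\to Y'\to X$. Each $Y_q\to Y'_q$ is an identity or a pushout of $Y_p\cto V$, hence a cofibration. For $q\leq r$, the morphism $Y'_q\to Y'_r$ is a pushout of $Y_q\cto Y_r$ if $q\geq p$, and it is the composite $Y_q\cto Y_r\cto Y'_r$ otherwise. So $Y'$ again takes values in $c\C$. The morphism $Y'\to X$ is a weak equivalence at $p$, and it agrees with $Y\to X$ at every $q\not\geq p$.

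Now list the elements of $P$ as $p_1,\dots,p_n$ in such a way that $p_j\leq p_k$ implies $j\leq k$, and apply this construction at $p_1,\dots,p_n$ in turn. The $k$th step produces a weak equivalence at $p_k$ and changes nothing at $p_1,\dots,p_{k-1}$. The final diagram is the required $Z$.
\end{proof}

\begin{Def}
For a morphism $f\colon A\to X$ of $\C$, let $\Fact(f)$ be the category whose objects are the factorizations $A\cto Y\weto X$ of $f$, and whose morphisms are the \emph{cofibrations} $Y\cto Y'$ under $A$ and over $X$.
\end{Def}

\begin{Lemma}\label{fact}
The category $\Fact(f)$ is contractible.
\end{Lemma}

\begin{proof}
It is nonempty by (C4). Let $Y\colon P\to\Fact(f)$ be a functor from a finite poset, and let $P^{\triangleleft}$ be $P$ with a new least element $\bot$. Setting $Y_\bot=A$ gives a diagram $P^\triangleleft\to c\C$ with a morphism in $\C$ to the constant diagram at $X$. Let $Y\to Z\to X$ be the factorization from Lemma~\ref{diagram}. For each $p\in P^\triangleleft$, the morphisms $A\cto Z_\bot\cto Z_p\weto X$ make $Z_p$ an object of $\Fact(f)$. Then
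\[ Y_p\cto Z_p\leftarrowtail Z_\bot \]
is a zig-zag in $\Fact(f)$, natural in $p\in P$, from $Y$ to a constant functor. Now apply (F1).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{kan}]
Fix $X\in\C$. The objects of $i\downarrow X$ are arbitrary morphisms $f\colon A\to X$, and its morphisms are cofibrations over $X$. Let $\R_X\subseteq i\downarrow X$ be the full subcategory on the weak equivalences $Y\weto X$. Directly from the definitions and (C2),
\[ f\downarrow\R_X\cong\Fact(f) \qquad\text{and}\qquad \R_X\cong\Fact(\varnothing\to X), \]
so all these categories are contractible by Lemma~\ref{fact}. By 2-out-of-3, every morphism of $\R_X$ is an acyclic cofibration and is therefore inverted by $F$. Hence $F$ has a colimit over $\R_X$ by (F3), and thus over $i\downarrow X$ by (F2). As $X$ was arbitrary, $\wh F$ exists by (F4).

The colimit cocone with vertex $\wh F(X)$ restricts to a colimit cocone on $\R_X$ by (F2). So (F3) shows that for every weak equivalence $y\colon Y\weto X$ the leg
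\[ F(Y)\xrightarrow{\ \eta_Y\ }\wh F(Y)\xrightarrow{\ \wh F(y)\ }\wh F(X) \]
is an equivalence. Taking $y$ to be an identity, we see that all components of $\eta$ are equivalences. It follows that $\wh F(y)$ is an equivalence for every weak equivalence $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{kan} and the universal property in (F4), the functor
\[ i^*\colon\Fun^w(\N\C,\D)\longrightarrow\Fun^w(\N c\C,\D) \]
has a left adjoint $F\mapsto\wh F$ whose unit is an equivalence. By a triangle identity, $i^*$ sends the counit to an equivalence. Since $i$ is the identity on objects, the counit is itself an equivalence. Thus $i^*$ is an equivalence for every $\D$, and the first claim follows from the Yoneda lemma. The second follows by taking homotopy categories.
\end{proof}

This completes the proof. We finish by showing that the finer statement from which Land, Nikolaus and Szumi{\l}o derive their theorem, \cite[Theorem 10]{LNS}, also follows from Lemma~\ref{diagram}, again without good cylinders.

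\begin{Thm}\label{levelwise}
For every cofibration category $\C$, the inclusion $i$ induces a levelwise weak equivalence of classification diagrams. That is, for all $k\geq0$ the inclusion
\[ j\colon w\bigl((c\C)^{[k]}\bigr)\longrightarrow w\bigl(\C^{[k]}\bigr) \]
induces a weak homotopy equivalence of nerves.
\end{Thm}

\begin{proof}
By Quillen's Theorem A \cite{Quillen}, it suffices to show that $j\downarrow X$ is contractible for every $X\colon[k]\to\C$. The objects of this category are diagrams $[k]\to c\C$ with a levelwise weak equivalence to $X$. Its morphisms are all levelwise cofibrations over $X$, since these are acyclic by 2-out-of-3.

A functor from a finite poset $P$ to $j\downarrow X$ is therefore a diagram $Y\colon P\times[k]\to c\C$ with a levelwise weak equivalence to $(p,l)\mapsto X_l$. Extend $Y$ to $P^\triangleleft\times[k]$ by $Y_{\bot,l}=\varnothing$, and factor the resulting morphism to $(p,l)\mapsto X_l$ through a diagram $Z$ as in Lemma~\ref{diagram}. Then
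\[ Y_{p,\bullet}\to Z_{p,\bullet}\leftarrow Z_{\bot,\bullet} \]
is a zig-zag in $j\downarrow X$, natural in $p\in P$, from $Y$ to a constant functor. For empty $P$ the construction yields an object $Z_{\bot,\bullet}$, so $j\downarrow X$ is nonempty. Hence (F1) applies.
\end{proof}

\end{document}
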